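\documentclass[twocolumn,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}{\mathbf}
\newcommand{\rvec}{\vec{r}}
\newcommand{\kvec}{\vec{k}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\ueV}{\,\mu\mathrm{eV}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Speed of sound and reservoir energy of an inhomogeneous quantum fluid of polaritons from exact sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive sum rules that give the speed of sound and the excitonic reservoir energy of a coherently driven polariton fluid from the reflected and transmitted intensities of a weak probe. They are exact within the driven-dissipative Gross-Pitaevskii model, for any stable stationary state and any pump profile, potential, flow or reservoir lifetime. They need no fit of a dispersion curve, no local density approximation and no tuning to the sonic point. We also show that the reflectivity minimum, used so far to trace the dispersion, has an apparent gap even in a uniform sonic fluid, and that a slow reservoir limits the narrowing of the Bogoliubov modes ahead of an instability.
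\end{abstract}

\maketitle

\section{Introduction}

Polaritons in a laser-driven semiconductor microcavity form a quantum fluid whose weak excitations obey a driven-dissipative version of Bogoliubov theory~\cite{rmp,review}. Two energies control this fluid. The polariton interaction energy $gn$ sets the speed of sound, and a reservoir of dark excitons adds a blueshift $g_rn_r$. Both must be known to locate a superfluid threshold or an acoustic horizon.

They were separated by Stepanov \textit{et al.} in photoluminescence~\cite{stepanov}, and the role of the reservoir was analyzed by Amelio \textit{et al.}~\cite{amelio}. Claude \textit{et al.} reached a much higher resolution with a tunable coherent probe~\cite{claude22,claude23}. In Ref.~\cite{claude23} the fluid is brought close to its sonic point and the dispersion is read from the reflectivity minima. These show a residual gap, which is attributed to the Gaussian pump. The fluid is therefore modeled as a set of independent rings, and the speed of sound is taken from a reflectivity isoline selected with this model.

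Later experiments have measured the Bogoliubov amplitudes~\cite{frerot}, the microscopic origin of $g$~\cite{richard} and the spectra on both sides of a horizon~\cite{falque}. Each selects a nearly uniform region and compares it with the theory of a uniform fluid, an approach also followed in the recent review~\cite{review}. The nonlinearities of individual modes of a resonator have been obtained from their frequency response~\cite{malabat}. To our knowledge, no exact relation is available that gives $gn$ and $g_rn_r$ from the spectra of a nonuniform fluid.

In this paper we obtain such a relation. A linear combination of the probe reflectivity and transmission is a spectral function, whose first two frequency moments can be computed for an arbitrary stationary fluid and then inverted. Moment expansions go back to Harris and Lange~\cite{harris}. For closed inhomogeneous Bose systems they were derived by Freericks \textit{et al.}~\cite{freericks}, who used them to test approximations. What we add is their form for a pumped, lossy fluid with a reservoir, their expression through measured intensities, and the solution of the inverse problem. We also examine the line shape at the sonic point and the linewidths near an instability. The work is analytical: all numbers are evaluations of closed formulas with the parameters published in Ref.~\cite{claude23}.

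\section{Theoretical background}

\subsection{Driven fluid and reservoir}

We set $\hbar=1$ and measure frequencies from that of the pump. The model is that of Refs.~\cite{stepanov,amelio,claude23},
\begin{align}
i\partial_t\psi={}&\Big[-\frac{\nabla^2}{2m}+V-\delta+g|\psi|^2+g_rn_r-\frac{i\gamma}{2}\Big]\psi\nonumber\\
&+i\sqrt{\gamma_1}\,a_{\rm in},\label{gpe}\\
\partial_tn_r={}&-\gamma_rn_r+\gamma_{\rm in}|\psi|^2 .\label{res}
\end{align}
Here $V(\rvec)$ is a real potential, $\delta$ is the pump detuning and $a_{\rm in}$ is the incident field. The loss rate $\gamma$ includes the rates $\gamma_1$ and $\gamma_2$ through the front and back mirrors. The reflected and transmitted fields are $a_{\rm in}-\sqrt{\gamma_1}\psi$ and $\sqrt{\gamma_2}\psi$.

Let $\psi_0(\rvec)$ be any stationary solution, with density $n=|\psi_0|^2$. We define the local energies
\begin{equation}
\mu=gn,\quad \mu_r=g_rn_r,\quad W=V-\delta+2\mu+\mu_r ,
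\end{equation}
with $g>0$. The quantities measured in Ref.~\cite{claude23} are the speed of sound and the reservoir factor,
\begin{equation}
c_s=\sqrt{\mu/m},\qquad \alpha^2=\mu/(\mu+\mu_r).
\end{equation}

\subsection{Linearized dynamics}

A weak probe $f(\rvec)e^{-i\omega t}$ added to $a_{\rm in}$ produces $\delta\psi=ue^{-i\omega t}+v^*e^{i\omega t}$ and $\delta n_r=we^{-i\omega t}+\mathrm{c.c.}$ Linearizing Eqs.~\eqref{gpe} and \eqref{res} gives
\begin{equation}
(\omega-L)(u,v,w)^T=(i\sqrt{\gamma_1}f,0,0)^T ,
\end{equation}
where $L=K-i\gamma/2$ and
\begin{equation}
K=\begin{pmatrix}
A&B&g_r\psi_0\\
-B^*&-A&-g_r\psi_0^*\\
i\gamma_{\rm in}\psi_0^*&i\gamma_{\rm in}\psi_0&i(\gamma/2-\gamma_r)
\end{pmatrix},\label{K}
\end{equation}
with $A=-\nabla^2/2m+W$ and $B=g\psi_0^2$.

We take $V$ and $\psi_0$ to be smooth in a periodic box of arbitrary size. We call the state \emph{stable} if perturbations decay exponentially, that is, if $\|e^{-iLt}\|\le C_0e^{-\kappa t}$ in the $L^2$ norm for some $C_0,\kappa>0$.

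For a uniform fluid at rest with a frozen reservoir ($\gamma_r\to0$ at fixed $\mu_r$), the Bogoliubov frequencies are $\pm E_k-i\gamma/2$, where
\begin{equation}
E_k^2=(\epsilon_k+W)^2-\mu^2,\qquad \epsilon_k=k^2/2m .\label{E}
\end{equation}
This is the dispersion fitted in Ref.~\cite{claude23}. It is sonic when $W=\mu$. For a general fluid we keep Eq.~\eqref{E} as the definition of a function $E_k^2(\rvec)$.

\section{Probe configuration}

The light at the probe frequency is collected in a spatial mode $h$, normalized so that $(h,f)\equiv\int h^*f\,d^2r=1$. With
\begin{equation}
\chi(\omega)=\big(h,[(\omega-L)^{-1}]_{11}f\big),
\end{equation}
the reflectivity and the transmission are
\begin{equation}
R=|1-i\gamma_1\chi|^2,\qquad T=\gamma_1\gamma_2|\chi|^2 .\label{RT}
\end{equation}
Expanding $R$ shows that the spectral function $S=-\im\chi/\pi$ is linear in the two intensities:
\begin{equation}
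S(\omega)=\frac{1}{2\pi\gamma_1}\Big[1-R(\omega)+\frac{\gamma_1}{\gamma_2}T(\omega)\Big].\label{S}
\end{equation}
The constants $m$, $\gamma$, $\gamma_1$ and $\gamma_2$ are properties of the unpumped cavity and are taken as known.

Let $p(\rvec)\ge0$ be a smooth envelope with unit integral. We consider two geometries.

(i) \emph{Far field}: $f=p\,e^{i\kvec\cdot\rvec}$ and $h=e^{i\kvec\cdot\rvec}$. This is the arrangement of Ref.~\cite{claude23}, a Gaussian probe detected through a narrow pinhole in the Fourier plane.

(ii) \emph{Near field}: $f=e^{i\kvec\cdot\rvec}$ and $h=p\,e^{i\kvec\cdot\rvec}$. A wide probe is imaged with a point-spread function $p$.

In both cases we write $\av{X}=\int pX\,d^2r$ and $\Var X=\av{X^2}-\av{X}^2$.

\section{Bogoliubov dispersion from the probe spectra}

\subsection{Position of the reflectivity minimum}

We first test the usual reading of the spectra in the most favorable case, a uniform fluid at rest with a frozen reservoir.

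\textbf{Proposition 1.} \emph{Let $\epsilon_k+W\ge\mu>0$, so that $E_k$ is real. The absolute minimum of $R$ lies strictly above $E_k$. At the sonic point and $k=0$, where $E_k=0$, it lies at the only positive root of}
\begin{equation}
\omega^3+3\mu\omega^2+(b^2-2\beta\mu^2)\,\omega-\mu b^2=0,\label{dip}
\end{equation}
\emph{where $b=\gamma/2$ and $\beta=\gamma_1/(\gamma-\gamma_1)$.}

\emph{Proof.} Write $a=\epsilon_k+W$, $E=E_k$ and $z=\omega+ib$. Inverting the upper $2\times2$ block of $z-K$ gives
\begin{equation}
\chi^{-1}=z-a+\frac{\mu^2}{z+a}=\frac{z^2-E^2}{z+a}.\label{chiu}
\end{equation}
Inserting this in Eq.~\eqref{RT},
\begin{align}
1-R&=\frac{\gamma_1(\gamma-\gamma_1)\,N(\omega)}{[(\omega-E)^2+b^2][(\omega+E)^2+b^2]},\label{line}\\
N(\omega)&=(\omega+a)^2+b^2-(1+\beta)\mu^2 .\nonumber
\end{align}
This function vanishes at infinity and is positive at large $\omega$, so it has a positive maximum. The denominator is even and $N(\omega)-N(-\omega)=4a\omega$, which excludes a maximum at $\omega<0$. On $0\le\omega\le E$, the quotient
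\begin{equation*}
\frac{N(\omega)}{(\omega+E)^2+b^2}=1+\frac{2(a-E)\,\omega-\beta\mu^2}{(\omega+E)^2+b^2}
\end{equation*}
has a positive derivative, because $a>E$ and $\omega^2<E^2+b^2$. The remaining Lorentzian factor is nondecreasing on this interval. Thus $1-R$ has a positive derivative wherever it is positive on $[0,E]$, and the maximum lies above $E$. For $a=\mu$ and $E=0$, setting the derivative of Eq.~\eqref{line} to zero gives Eq.~\eqref{dip}. Its coefficients change sign once, so it has one positive root. $\square$

The root is an apparent gap. It increases with $\beta$, and tends to $\gamma/(2\sqrt3)$ for $\beta\to0$ and $\mu\gg\gamma$. For $\gamma=80\ueV$ and $\mu=114\ueV$~\cite{claude23}, it ranges from $20\ueV$ for a weakly coupled front mirror to $66\ueV$ for $\gamma_1=\gamma/2$.

The fit to the minima in Ref.~\cite{claude23} gives $\mu=122\ueV$ instead of the sonic value $114\ueV$, at $\delta=200\ueV$. By Eq.~\eqref{E}, this is a gap of $45\ueV$ if $\mu_r$ is held fixed, or $60\ueV$ if $\mu_r\propto\mu$. The intrinsic shift is therefore of the same order as the gap that the ring model was introduced to explain. This does not prove the published speeds wrong, but it calls for a method that does not depend on the line shape.

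\subsection{Fluid with an arbitrary spatial profile}

We now restore the reservoir dynamics and let the fluid be arbitrary. Integrals over $\omega$ are limits of integrals over $[-\Lambda,\Lambda]$. We define
\begin{align}
M_1&=\int\omega S\,d\omega ,\\
M_2&=\frac{\gamma^2}{4}+\int\Big(\omega^2S-\frac{\gamma}{2\pi}\Big)d\omega .
\end{align}
The two constants in $M_2$ remove the contribution of the cavity losses: a Lorentzian of width $\gamma$ centered at $a$ has $M_1=a$ and $M_2=a^2$.

\textbf{Theorem.} \emph{For every stable stationary state, every $\kvec$ and $p$, and both geometries, $\int S\,d\omega=1$ and}
\begin{align}
M_1&=\epsilon_k+\av{W},\label{M1}\\
M_2&=\av{E_k^2}-\frac{\av{\nabla^2W}}{2m}.\label{M2}
\end{align}

\emph{Proof.} We first expand $\chi$ at large frequency. Let $C(t)=(h,[e^{-iLt}]_{11}f)$, so that
\begin{equation*}
\chi(\omega)=-i\int_0^\infty e^{i\omega t}C(t)\,dt .
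\end{equation*}
Since $f$ and the coefficients of $L$ are smooth, $L^j(f,0,0)^T$ is square integrable for every $j$. By stability, $C$ and all its derivatives decay exponentially. Hence $\chi$ is analytic for $\im\omega>-\kappa$. Repeated integration by parts gives, for any $J$ and uniformly in $\im\omega\ge0$,
\begin{equation}
\chi(\omega)=\sum_{j=0}^{J}\frac{c_j}{\omega^{j+1}}+O(|\omega|^{-J-2}),\label{exp}
\end{equation}
with $c_j=(h,[L^j]_{11}f)$ and $c_0=1$.

Next we compute $c_1$ and $c_2$. From Eq.~\eqref{K}, $K_{11}=A$ and
\begin{equation}
[K^2]_{11}=A^2+\sigma,\qquad \sigma=-\mu^2+i\gamma_r\mu_r ,\label{K2}
\end{equation}
where we used $|B|=\mu$ and $g_r\gamma_{\rm in}n=\gamma_r\mu_r$. On a plane wave,
\begin{align*}
Ae^{i\kvec\cdot\rvec}&=(\epsilon_k+W)e^{i\kvec\cdot\rvec},\\
A^2e^{i\kvec\cdot\rvec}&=\Big[(\epsilon_k+W)^2-\frac{\nabla^2W}{2m}-\frac{i\kvec\cdot\nabla W}{m}\Big]e^{i\kvec\cdot\rvec}.
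\end{align*}
In geometry (ii) these expressions are averaged with the weight $p$. In geometry (i) the self-adjoint operator $A$ is moved onto $h$, which gives the complex conjugate averages. Since $L=K-i\gamma/2$, we find
\begin{align}
c_1&=\epsilon_k+\av{W}-i\gamma/2,\label{c1}\\
\re c_2&=\av{E_k^2}-\av{\nabla^2W}/2m-\gamma^2/4,\label{c2}\\
\im(c_2-c_1^2)&=\av{\gamma_r\mu_r\pm\kvec\cdot\nabla W/m},\label{imc2}
\end{align}
with the upper sign for geometry (i).

Finally, let $\phi$ be analytic in the closed upper half-plane, with $\phi=q/\omega+O(|\omega|^{-2})$ there. The integral over a large semicircle tends to $i\pi q$, so Cauchy's theorem gives
\begin{equation}
-\frac1\pi\int\im\phi\,d\omega=\re q .\label{cauchy}
\end{equation}
By Eq.~\eqref{exp}, this applies to $\chi$, $\omega\chi-1$ and $\omega^2\chi-\omega-c_1$, with $q=1$, $c_1$ and $c_2$. The corresponding integrands $-\im\phi/\pi$ are $S$, $\omega S$ and $\omega^2S-\gamma/2\pi$. Equations~\eqref{c1} and \eqref{c2} complete the proof. $\square$

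The moments depend only on the initial derivatives of $C(t)$, before an excitation has had time to propagate. This is why the spatial structure enters through a single gradient term, however rapidly the fluid varies.

For a uniform fluid at rest, $M_2=E_k^2$. The dispersion~\eqref{E} only approximates the poles when the reservoir is dynamical~\cite{amelio}, but it is exact for the second moment. This remains true when $E_k\ll\gamma$, where the two branches overlap, and when $E_k^2<0$.

The reservoir enters Eq.~\eqref{K2} only through an imaginary term, and $K_{33}$ does not enter at all. The theorem and its proof are therefore unchanged if the reservoir diffuses or has several components with different lifetimes. In particular, $n_r$ need not be proportional to $n$.

\subsection{Speed of sound and reservoir energy}

Let $M_1^0=\epsilon_k+\av{V}-\delta$ be the first moment with the pump off. Equations~\eqref{M1} and \eqref{M2} can be rewritten as
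\begin{align}
\av{2\mu+\mu_r}&=M_1-M_1^0,\label{inv1}\\
\av{\mu^2}&=M_1^2-M_2+\Var W-\frac{\av{\nabla^2W}}{2m}.\label{inv2}
\end{align}
The function $W$ in Eq.~\eqref{inv2} is itself measured by the first moment, so these equations can be inverted.

In the near field, we let $p$ shrink to a point $\rvec$ at fixed $\kvec$. Then $M_1(\rvec)=\epsilon_k+W(\rvec)$ and $\Var W\to0$, which gives our main result:
\begin{align}
m^2c_s^4(\rvec)&=M_1^2(\rvec)-M_2(\rvec)-\frac{\nabla^2M_1(\rvec)}{2m},\label{cs}\\
\mu_r(\rvec)&=M_1(\rvec)-M_1^0(\rvec)-2mc_s^2(\rvec).\label{mur}
\end{align}
Intensity spectra at a single probe angle thus give maps of the speed of sound and of the reservoir energy. The formulas apply at a horizon, near a defect or in a vortex core, where there is no uniform region to fit. No absolute calibration of the density is needed. At finite resolution, Eqs.~\eqref{inv1} and \eqref{inv2} are the exact statements.

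In the far field, a single broad probe is enough under the assumptions of Ref.~\cite{claude23}, namely uniform $g$ and $n_r\propto n$. We need the potential $V$ of the unpumped cavity and an image $I(\rvec)\propto n(\rvec)$ of the transmitted pump. Equation~\eqref{inv1} then gives
\begin{equation}
W=V-\delta+(M_1-M_1^0)\,I/\av{I},
\end{equation}
so the right-hand side of Eq.~\eqref{inv2} is known. Calling it $D$,
\begin{equation}
mc_s^2(\rvec)=I(\rvec)\sqrt{\frac{D}{\av{I^2}}},\quad
\alpha^2=\frac{\av{\mu}}{M_1-M_1^0-\av{\mu}} .\label{far}
\end{equation}
Equation~\eqref{far} replaces the ring model and the choice of an isoline. It holds at any stable pump power, including the top-hat configuration in which Ref.~\cite{claude23} could not reach the sonic point or measure $c_s$.

The combination $M_1^2-M_2$ does not depend on $\kvec$. Each probe angle is therefore a separate measurement and a test of the model. One may also choose an angle at which the pump and the four-wave mixing beam miss the pinhole.

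\subsection{Finite scan range}

Let $F(\omega)$ be any of the integrands above. By Eq.~\eqref{exp}, $F(\omega)+F(-\omega)=\mathrm{const}/\omega^2+O(\omega^{-4})$. Integrating this tail from $\Lambda$ to infinity gives
\begin{equation}
\int F=\int_{-\Lambda}^{\Lambda}F+\Lambda[F(\Lambda)+F(-\Lambda)]+O(\Lambda^{-3}).\label{window}
\end{equation}

As an example, take the sonic spectrum of Proposition~1 at $k=0$, for which $\chi=1/z+\mu/z^2$. With $x=\Lambda/b$, the estimate~\eqref{window} is
\begin{align*}
M_1&\simeq\frac{2\mu}{\pi}\Big[\arctan x+\frac{x(x^2-1)}{(1+x^2)^2}\Big],\\
M_2&\simeq b^2\Big[1-\frac2\pi\Big(\arctan x+\frac{x}{1+x^2}\Big)\Big].
\end{align*}
The scan of Ref.~\cite{claude23} has $\Lambda=400\ueV$, or $x=10$. The error on $c_s$ is then below $0.1\%$. The residual gap is $\sqrt{M_2}=0.8\ueV$, against $20$--$66\ueV$ for the minimum of the same spectrum.

The price is a sensitivity to the baseline. A constant error $\Delta R$ in the reflectivity changes the estimate of $M_2$ by $-4\Lambda^3\Delta R/(3\pi\gamma_1)$. For $\gamma_1=\gamma/2$ and $\mu=114\ueV$, an error $\Delta R=10^{-3}$ shifts $c_s$ by $1.3\%$.

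\section{Ghost branch and onset of instability}

\subsection{Area of the ghost resonance}

In a uniform fluid the variance $M_2-M_1^2=-\mu^2$ is negative, because the ghost branch carries negative spectral weight. Negative weight and its relation to a reduced damping are known in single driven resonators~\cite{levitan,scarlatella}. Here we use the effective loss rate
\begin{equation}
\Gamma(\omega)\equiv2\im\frac1\chi=\gamma_1+\gamma_2\frac{1-R}{T}.
\end{equation}
In the uniform case with a frozen reservoir, Eq.~\eqref{chiu} gives
\begin{equation}
\gamma-\Gamma(\omega)=\frac{\gamma\mu^2}{(\omega+\epsilon_k+W)^2+\gamma^2/4}.
\end{equation}
The Bogoliubov poles cancel in this ratio. What remains is one Lorentzian of area $2\pi\mu^2$, whether the spectrum is gapped, sonic or flat.

The area law extends to any stable fluid for which $\chi$ has no zero in $\im\omega\ge0$. This condition can be checked on the data, since $S$ determines $\chi$ by the Kramers-Kronig relation. From Eq.~\eqref{exp},
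\begin{equation}
\chi^{-1}-\omega+c_1=\frac{c_1^2-c_2}{\omega}+O(|\omega|^{-2}).\label{invchi}
\end{equation}
Applying Eq.~\eqref{cauchy} to the left-hand side, we obtain
\begin{equation}
\int\frac{d\omega}{2\pi}\,[\gamma-\Gamma(\omega)]=M_1^2-M_2 .
\end{equation}
This is the quantity needed in Eqs.~\eqref{inv2} and \eqref{cs}, now given by a single integral.

\subsection{Reservoir lifetime and flow}

The same spectra fix the remaining parameters of Eq.~\eqref{K}. The imaginary part of Eq.~\eqref{invchi} and Eq.~\eqref{imc2} give, with no condition on the zeros of $\chi$,
\begin{equation}
\lim_{\omega\to\infty}\omega\,[2\gamma-\Gamma_{\kvec}(\omega)-\Gamma_{-\kvec}(\omega)]=4\gamma_r\av{\mu_r}.
\end{equation}
This determines $\gamma_r$ whenever $\av{\mu_r}\neq0$.

The flow is contained in $c_3$, which is also fixed by $S$. Matrix multiplication gives
\begin{equation*}
[K^3]_{11}=A^3+A\sigma+\sigma A+BAB^*+\tau ,
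\end{equation*}
where $\tau=\gamma_r\mu_r(\gamma_r-\gamma/2-2i\mu)$. Near-field data have already determined every term except $BAB^*$. Writing $\psi_0=\sqrt n\,e^{i\theta}$, the part of $\re[e^{-i\kvec\cdot\rvec}BAB^*e^{i\kvec\cdot\rvec}]$ that is odd in $\kvec$ equals $-2\mu^2\,\kvec\cdot\nabla\theta/m$. Probing at $\pm\kvec$ along two directions thus gives the velocity $\nabla\theta/m$ wherever $n>0$.

If $n$ has at most isolated zeros, $K$ is then known up to a global phase of $\psi_0$ and a constant rescaling of $w$. Neither changes its eigenvalues. In principle, the intensity spectra determine all the collective modes of the nonuniform fluid, although these last two steps demand more precision than Eq.~\eqref{cs}.

\subsection{Linewidths near the instability}

On the lower branch of the bistability loop, the normal and ghost branches merge into plateaus with a modified linewidth~\cite{ciuti}. Very narrow lines at the pump energy were assigned to this effect in Ref.~\cite{claude23}, using the theory without a reservoir. A slow reservoir is known to favor instabilities~\cite{amelio,amelio2}. We show that it also bounds the narrowing.

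Consider a uniform fluid at rest with $V=0$ and $\mu,\mu_r>0$. Let $\mu_T=\mu+\mu_r$ and $\xi=\epsilon_k-\delta+\mu_T$. The plateaus occupy $-2\mu<\xi<0$. We call $-2\im\omega$ the width of a mode.

\textbf{Proposition 2.} \emph{Let $\delta>\gamma>2\gamma_r$, and let the fluid be on the lower branch and stable at all wavenumbers. For every $k$ with $\xi<0$, one mode is purely damped and has a width below $2\gamma_r$. The other two have widths of at least $\gamma-2\mu>(1-\alpha^2)\gamma$.}

\emph{Proof.} With $\omega=is$, the characteristic equation of $L$ is~\cite{amelio}
\begin{align*}
P(s)&\equiv(s+\gamma_r)Q(s)+2\gamma_r\mu_r\xi=0,\\
Q(s)&=(s+\gamma/2)^2+\xi(\xi+2\mu).
\end{align*}
Stability requires $P(0)>0$ for all $k$.

The pump intensity is proportional to $\mu_T[(\delta-\mu_T)^2+\gamma^2/4]$. Its slope at $\mu_T=\delta/2$ is $(\gamma^2-\delta^2)/4<0$, so the lower branch has $\mu_T<\delta/2$. The value $\xi=-\mu_T$ is therefore reached at $\epsilon_k=\delta-2\mu_T$, where $P(0)=\gamma_r(\gamma^2/4-\mu_T^2)$. Hence $\mu_T<\gamma/2$, that is, $2\mu<\alpha^2\gamma$.

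For $\xi<0$ we have $P(-\gamma_r)<0<P(0)$, so there is a real root $s_1\in(-\gamma_r,0)$. The other two roots add up to $-\gamma-\gamma_r-s_1<-\gamma$. If they are complex conjugates, their widths exceed $\gamma$.

If they are real, suppose that one of them satisfies $s_2>\mu-\gamma/2$. Then $Q(s_2)>(\xi+\mu)^2\ge0$. At any root $(s+\gamma_r)Q(s)=-2\gamma_r\mu_r\xi>0$, so $s_2>-\gamma_r$, and likewise $Q(s_1)>0$. Since $-\gamma_r>-\gamma/2$, both $s+\gamma_r$ and $Q$ are positive and increasing for $s\ge\min(s_1,s_2)$. Thus $P'>0$ on this half-line, which cannot contain two roots or a double root. Both remaining roots therefore satisfy $s\le\mu-\gamma/2$. $\square$

The plateau measurement of Ref.~\cite{claude23} has $\delta=2\gamma$. With the reported values $\alpha=0.59$ and $\gamma_r=1.5\ueV$, the uniform model has no plateau mode with a width between $3$ and $52\ueV$. (The sonic value $\mu=114\ueV$ quoted in the same work would instead give $\alpha^2=0.57$ and an upper limit of $34\ueV$.) A line far narrower than this upper limit belongs to the reservoir mode. It is this mode that softens as $\mu_T\to\gamma/2$, while the two Bogoliubov modes keep a finite width.

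\section{Conclusion}

Two frequency integrals of the probe reflectivity and transmission determine the speed of sound and the reservoir energy of any stable, coherently driven polariton fluid. Equations~\eqref{cs} and \eqref{mur} give them point by point, and Eq.~\eqref{far} gives them with the existing far-field arrangement. These relations remove the need for a uniform region, a sonic working point or a model of the line shape. We have also found that part of the gap seen in reflection is intrinsic, and that the narrowest precursor of instability is a reservoir mode.

The results are exact for Eqs.~\eqref{gpe} and \eqref{res}, which describe one spin component of the lower polariton at the mean-field level, with constant loss rates. The scan must be wide compared with $\gamma$, $\gamma_r$, $\mu$ and $|\epsilon_k+W|$, yet narrow compared with the Rabi splitting. We have not applied the sum rules to measured spectra. Doing so would test the published reservoir fractions and could give the speed of sound across an acoustic horizon, where it has so far been measured on either side.

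\end{document}
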